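\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[vmargin=3cm,hmargin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fol}{\textup{F\o l}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Ld}{\operatorname{Ld}}
\newcommand{\GK}{\operatorname{GKdim}}

\title{Linear isoperimetry in group algebras of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

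\begin{document}

\begin{abstract}
We compare the almost invariant subspaces of a group algebra with the almost invariant subsets of the group, over an arbitrary field. We prove that the Coulhon--Saloff-Coste isoperimetric inequality holds in every amenable group algebra without zero divisors. This answers a question of D'Adderio in the case of group algebras and determines their lower transcendence degree. We then use random bases of the matroid of a subspace to compute the linear F\o lner function of every wreath product with left-orderable lamps and of every Magnus extension $F/[R,R]$, over an arbitrary infinite amenable base. For both families it is equivalent to the ordinary F\o lner function, although these groups need not be virtually left-orderable.
\end{abstract}

\maketitle

\section{Introduction}

The F\o lner function of a finitely generated group $G$ measures how large a finite subset must be in order to be almost invariant. Replacing subsets of $G$ by subspaces of the regular representation $k[G]$, and cardinality by dimension, gives the \emph{linear} F\o lner function. It belongs to the theory of amenable algebras \cite{Elek,Bartholdi,Gromov,DAdderio}, and it refines Zhang's lower transcendence degree \cite{Zhang}.

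Every subset spans a subspace, so the linear function is the smaller of the two. Bartholdi \cite{Bartholdi} proved that one is finite everywhere exactly when the other is, and Gromov \cite{Gromov} proved that they agree when $G$ is left-orderable. In the presence of torsion they can be far apart. The lamplighter group $(\Z/2)\wr\Z$ has exponential growth and exponential F\o lner function, but by summing over finite subgroups one sees that its linear F\o lner function grows only linearly \cite[\S5]{Bartholdi}. Thus even the basic inequality of Coulhon and Saloff-Coste \cite{CSC}, which bounds isoperimetry from below in terms of growth, fails for general group algebras. D'Adderio \cite{DAdderio} asks whether it holds for algebras without zero divisors.

In this paper we answer that question for group algebras, and we extend Gromov's comparison to two large families of groups that need not be orderable. All of our results hold over every field.

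\subsection{Summary of results}

Let $G$ be generated by a finite symmetric family $S$, and let $\gamma_G(r)$ be the number of elements of word length at most $r$. For a finite subset $E\subseteq G$ and a finite-dimensional subspace $W\subseteq k[G]$, put
\[
\partial E:=\sum_{s\in S}\#\{g\in E : sg\notin E\},\qquad
\partial W:=\sum_{s\in S}\dim W/(W\cap s^{-1}W).
\]
For real $t>0$ the two F\o lner functions are
\begin{align*}
\Fol_G(t)&:=\min\{|E| : E\ne\emptyset,\ \partial E\le |E|/t\},\\
\Fol_{k[G]}(t)&:=\min\{\dim W : W\ne 0,\ \partial W\le (\dim W)/t\},
\end{align*}
where $\min\emptyset=\infty$. For nondecreasing functions we write $f\preccurlyeq g$ if $f(t)\le Cg(Ct)$ for some constant $C$ and all large $t$, and we write $f\asymp g$ if $f\preccurlyeq g\preccurlyeq f$.

\begin{thmx}\label{thm:A}
Let $G$ be an infinite finitely generated group and $k$ a field such that $k[G]$ has no zero divisors.
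\begin{enumerate}
\item If $G$ is amenable, then all finite-dimensional $U,W\subseteq k[G]$ satisfy
\[
\sum_{g\in G}\dim(U\cap gW)\le \dim U\cdot\dim W.
\]
\item If $G$ is amenable, then every nonzero finite-dimensional $W\subseteq k[G]$ satisfies
\[
\partial W\ge\frac{\dim W}{2\,r_G(2\dim W)},\qquad\text{where } r_G(v):=\min\{r:\gamma_G(r)>v\}.
\]
Moreover, $\Fol_{k[G]}(t)\ge\frac12\gamma_G(\lfloor t/2\rfloor)$ for all $t$.
\item The function $\Fol_{k[G]}$ is polynomially bounded if and only if $G$ is virtually nilpotent, and in that case $\Fol_{k[G]}\asymp\Fol_G$. In all cases, the lower transcendence degree of $k[G]$ equals its Gelfand--Kirillov dimension.
\end{enumerate}
\end{thmx}

The hypothesis holds for every torsion-free elementary amenable group and every field, by a theorem of Kropholler, Linnell and Moody \cite{KLM}. Item (1) is an equality when $U$ and $W$ are spanned by subsets of $G$, and for amenable groups it is equivalent to the absence of zero divisors. Its proof is short. Item (2) is the linear Coulhon--Saloff-Coste inequality, and item (3) follows from it and the polynomial growth theorem.

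The F\o lner function is usually much larger than the growth function, so a different tool is needed to determine $\Fol_{k[G]}$ exactly. The next theorem makes no assumption on zero divisors or torsion. It reduces to Gromov's theorem when $N=G$ and to Bartholdi's when $N$ is trivial.

\begin{thmx}\label{thm:B}
Let $N$ be a left-orderable normal subgroup of a finitely generated group $G$, and let $k$ be any field.
\begin{enumerate}
\item For every nonzero finite-dimensional $W\subseteq k[G]$ there is a nonempty finite set $E\subseteq G$ that meets each coset of $N$ in at most $\dim W$ points and satisfies $\partial E/|E|\le\partial W/\dim W$.
\item For all $t$ we have $\Fol_G(t)\le\Fol_{k[G]}(2t)\cdot\Fol_{G/N}(2t)$.
\end{enumerate}
\end{thmx}

Item (1) gives no bound on the total size of $E$. For groups built from lamplighters we show that the bound on each coset is already enough.

\begin{thmx}\label{thm:C}
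Let $B$ be an infinite finitely generated amenable group, and let $k$ be any field.
\begin{enumerate}
\item If $A$ is a nontrivial finitely generated left-orderable amenable group and $G=A\wr B$, then
\[
\Fol_{k[G]}(t)\asymp\Fol_G(t)\asymp\Fol_A(t)^{\Fol_B(t)}.
\]
\item If $B=F/R$, where $F$ is free of finite rank and $R\neq1$, and $G=F/[R,R]$, then
\[
\Fol_{k[G]}(t)\asymp\Fol_G(t)\asymp t^{\Fol_B(t)}.
\]
\end{enumerate}
\end{thmx}

The formula for $\Fol_G$ in item (1) is due to Erschler \cite{Erschler}, under a mild regularity hypothesis, and Saloff-Coste and Zheng \cite{SZ} compare the groups in item (2) with wreath products. Our contribution is the linear statement. Note that the exponent is the \emph{ordinary} F\o lner function of $B$, however small the linear one may be. The groups in item (2) are always torsion-free, so they are the obvious candidates for carrying the lamplighter phenomenon over to torsion-free groups. The theorem shows that this never succeeds.

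We do not prove that $\Fol_{k[G]}\asymp\Fol_G$ for all torsion-free amenable groups. The paper ends with some examples and a comment on what our methods leave undecided.

\section{Subsets and subspaces}

Throughout, $k$ is a field and all subspaces of $k[G]$ are finite-dimensional. The \emph{support} $\supp W\subseteq G$ of a subspace is the union of the supports of its elements; it is a finite set. We write $|g|$ for word length. Generating families may contain repetitions, and a quotient of $G$ is always given the image of $S$.

\subsection{F\o lner functions}

The span of a finite set $E$ has boundary $\partial E$, so
\begin{equation}\label{eq:trivial}
\Fol_{k[G]}\le\Fol_G.
\end{equation}
Up to $\asymp$, neither function depends on $S$. We also use the standard fact that $\Fol_H\preccurlyeq\Fol_G$ for every finitely generated subgroup $H$ of $G$ (see \cite{Erschler}). Inversion shows that $\Fol_G$ is unchanged if the boundary is defined by right multiplication instead of left multiplication. If $G$ is infinite then $\partial E\ge1$ for all nonempty finite $E$, so $\Fol_G(t)\ge t$.

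The following lemma will absorb constants in exponents. Its proof is a form of the familiar argument that a set with very large additive energy is close to a coset.

\begin{lemma}\label{lem:doubling}
If $G$ is infinite and amenable, then $\Fol_G(8t)\ge2\Fol_G(t)$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Choose $E$ with $|E|=\Fol_G(8t)$ and $\partial E\le|E|/(8t)$, and suppose that $\Fol_G(t)>|E|/2$. Then
\begin{equation}\label{eq:small}
|E'|\le t\,\partial E'\quad\text{whenever }|E'|\le|E|/2.
\end{equation}
Right translation preserves $\partial$, and $S$ is symmetric, so for each $x\in G$ both $E\cap Ex$ and $E\setminus Ex$ have boundary at most $2\partial E$. By \eqref{eq:small}, if either of them has size at most $|E|/2$ then it has size at most $|E|/4$. It follows that the finite symmetric set
\[
H:=\{x\in G:|E\setminus Ex|\le|E|/4\}
\]
is a subgroup, since $|E\setminus Exy|\le|E\setminus Ey|+|Ey\setminus Exy|\le|E|/2$ for $x,y\in H$. It also follows that $|E\cap Ex|\le|E|/4$ for $x\notin H$.

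Double counting gives $\sum_x|E\cap Ex|=|E|^2$ and $\sum_x\partial(E\cap Ex)\le2|E|\,\partial E$. By \eqref{eq:small}, the terms with $x\notin H$ contribute at most $|E|^2/4$ to the first sum. Hence
\[
\sum_{gH\in G/H}|E\cap gH|^2=\sum_{x\in H}|E\cap Ex|\ge\tfrac34|E|^2,
\]
and some coset $gH$ contains at least $\frac34|E|$ points of $E$. Since $G$ is infinite, there is $s\in S$ with $sgH\ne gH$. The coset $sgH$ contains at most $|E|/4$ points of $E$, so $\partial E\ge|E|/2$. This contradicts the choice of $E$.
\end{proof}

\subsection{Initial bases}

A subspace $W\subseteq k[G]$ determines a matroid on $G$, whose bases are the sets of coordinates onto which $W$ projects isomorphically. A total order $<$ on $G$ selects one of these bases, namely
\[
\In_<(W):=\{\max\nolimits_<\supp(w):0\ne w\in W\}.
\]
We need three properties of this construction. The first follows from Gaussian elimination, and the other two are immediate from the definition.
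\begin{enumerate}
\item[(I1)] $|\In_<(W)|=\dim W$.
\item[(I2)] If $W'\subseteq W$, then $\In_<(W')\subseteq\In_<(W)$.
\item[(I3)] If $g\in G$ and $<'$ is the order defined by $gx<'gy\Leftrightarrow x<y$, then $\In_{<'}(gW)=g\In_<(W)$.
\end{enumerate}
Applying (I1) and (I2) to $W\cap W'$ shows that any two subspaces satisfy
\begin{equation}\label{eq:lipschitz}
|\In_<(W)\setminus\In_<(W')|\le\dim W/(W\cap W').
\end{equation}

\section{Group algebras without zero divisors}

In this section we prove Theorem \ref{thm:A}. The classical inequality rests on the identity $\sum_g|E\cap gE|=|E|^2$, which is proved by counting points. We first find a substitute for subspaces.

\subsection{Intersections of translates}

The method is to pass to a subspace of extremal ratio and then add its translates one at a time. The same device appears in the Harder--Narasimhan filtration, and in additive combinatorics in the work of Hamidoune \cite{Hamidoune} and Petridis \cite{Petridis}.

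\begin{theorem}\label{thm:intersection}
Let $G$ be an amenable group. Then $k[G]$ has no zero divisors if and only if
\begin{equation}\label{eq:intersection}
\sum_{g\in G}\dim(U\cap gW)\le\dim U\cdot\dim W
\end{equation}
for all subspaces $U,W\subseteq k[G]$.
\end{theorem}

\begin{proof}
Suppose that $k[G]$ has no zero divisors, and fix nonzero $U$ and $W$. For a subspace $Y$ put
\[
f(Y):=\sum_{g\in G}\dim(Y\cap gW).
\]
Only elements $g\in(\supp Y)(\supp W)^{-1}$ contribute, so
\begin{equation}\label{eq:fbound}
f(Y)\le|(\supp Y)(\supp W)^{-1}|\cdot\dim W.
\end{equation}
Clearly $f(aY)=f(Y)$ for $a\in G$. Since $(Y+Y')\cap gW$ contains $(Y\cap gW)+(Y'\cap gW)$, we also have
\begin{equation}\label{eq:super}
f(Y+Y')\ge f(Y)+f(Y')-f(Y\cap Y').
\end{equation}

The ratio $f(Y)/\dim Y$ takes finitely many values on the nonzero subspaces of $U$. Let $Y\subseteq U$ attain the largest value $\nu$. It suffices to prove that $\nu\le\dim W$.

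Suppose that $f(Z)\ge\nu\dim Z$ and let $a\in G$. Then $a^{-1}(Z\cap aY)\subseteq U$, so $f(Z\cap aY)\le\nu\dim(Z\cap aY)$. Now \eqref{eq:super} gives
\[
f(Z+aY)\ge\nu\bigl(\dim Z+\dim Y-\dim(Z\cap aY)\bigr)=\nu\dim(Z+aY).
\]
By induction, for every nonempty finite $E\subseteq G$ the subspace $Y_E:=\sum_{a\in E}aY$ satisfies $f(Y_E)\ge\nu\dim Y_E$.

If $0\ne y\in Y$, then the vectors $ay$ with $a\in E$ are linearly independent, because $y$ is not a zero divisor. So $\dim Y_E\ge|E|$. Writing $K:=(\supp Y)(\supp W)^{-1}$ and applying \eqref{eq:fbound} to $Y_E$, we obtain
\[
\nu|E|\le f(Y_E)\le|EK|\cdot\dim W.
\]
By amenability, $|EK|/|E|$ can be made arbitrarily close to $1$. Hence $\nu\le\dim W$.

Conversely, suppose that $xy=0$ with $x,y\ne0$. Let $W$ be the line spanned by $y$, and let $U$ be spanned by the vectors $gy$ with $g\in\supp(x)$. Then $\dim U<|\supp(x)|$, whereas the left side of \eqref{eq:intersection} is at least $|\supp(x)|$.
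\end{proof}

\subsection{Isoperimetry and growth}

For a subspace $W$ put
\[
\beta(W):=\max_{s\in S}\dim W/(W\cap sW),
\]
so that $\beta(W)\le\partial W\le|S|\,\beta(W)$.

\begin{corollary}\label{cor:csc}
Let $G$ be infinite, finitely generated and amenable, and suppose that $k[G]$ has no zero divisors. If $\dim W=d\ge1$, then $\beta(W)\ge1$ and
\[
\gamma_G\left(\left\lfloor\frac{d}{2\beta(W)}\right\rfloor\right)\le2d.
\]
\end{corollary}

\begin{proof}
The function $g\mapsto\dim W/(W\cap gW)$ is subadditive, so
\[
\dim(W\cap gW)\ge d-|g|\,\beta(W).
\]
By Theorem \ref{thm:intersection}, the left sides sum to at most $d^2$. As $G$ is infinite, this forces $\beta(W)\ge1$. Every $g$ with $|g|\le d/(2\beta(W))$ contributes at least $d/2$ to the sum, so there are at most $2d$ such elements.
\end{proof}

The corollary says that $\lfloor d/(2\beta(W))\rfloor<r_G(2d)$, and hence $d/(2\beta(W))<r_G(2d)$. This is the first assertion of Theorem \ref{thm:A}(2). If $\partial W\le d/t$ then $d/(2\beta(W))\ge t/2$, which gives the second.

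We recall Zhang's invariant \cite{Zhang} in the case that we need. The \emph{lower transcendence degree} $\Ld k[G]$ is the supremum of the numbers $D$ for which there are a subspace $V\ni1$ and a constant $c>0$ with
\begin{equation}\label{eq:vdi}
\dim VW-\dim W\ge c\,(\dim W)^{1-1/D}\quad\text{for all }W\ne0.
\end{equation}
Zhang proves that $\Ld$ is at most the Gelfand--Kirillov dimension, which for $k[G]$ is $\limsup_r\log\gamma_G(r)/\log r$.

\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
Let $V$ be the span of $1$ and $S$, so that $\dim VW-\dim W\ge\beta(W)$.

Suppose first that $G$ is not amenable. By Bartholdi's theorem (the case $N=1$ of Theorem \ref{thm:B}(1), proved independently below), there is $c>0$ with $\partial W\ge c\dim W$ for all $W$. Thus $\Fol_{k[G]}(t)=\infty$ for large $t$, and both $\Ld k[G]$ and $\GK k[G]$ are infinite.

Now let $G$ be amenable. If $\gamma_G(r)\ge c(r+1)^D$ for all $r\ge0$, then Corollary \ref{cor:csc} gives
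\[
\frac{d}{2\beta(W)}\le\left(\frac{2d}{c}\right)^{1/D}.
\]
So \eqref{eq:vdi} holds for this $D$, and $\Fol_{k[G]}(t)\succcurlyeq t^D$.

If $G$ is not virtually nilpotent, then such a lower bound on $\gamma_G$ holds for every $D$. Indeed, a group whose growth is polynomially bounded at infinitely many radii is virtually nilpotent \cite{GromovGrowth,DW}. Hence $\Ld k[G]=\infty=\GK k[G]$, and $\Fol_{k[G]}$ is not polynomially bounded.

If $G$ is virtually nilpotent, then $\gamma_G(r)$ lies between two positive multiples of $(r+1)^D$ for some integer $D$ \cite{Bass}. Hence $D\le\Ld k[G]\le\GK k[G]=D$. By the pigeonhole principle, for each $n$ some ball $E$ of radius between $n$ and $2n$ has $\partial E=O(|E|/n)$. So $\Fol_G(t)\preccurlyeq t^D$, and \eqref{eq:trivial} gives $\Fol_{k[G]}(t)\asymp\Fol_G(t)\asymp t^D$.
\end{proof}

\section{Orderable normal subgroups}

Gromov's proof takes the initial basis of $W$ for an invariant order. Bartholdi's proof takes the Steiner point of the matroid polytope of $W$, which is the average of the initial bases over a uniformly random order. We use an order that is fixed inside the cosets of $N$ and random between them. We then hold the order still and let the subspace move through its translates, which keeps the information that averaging would lose.

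\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $Q:=G/N$, let $g\mapsto\bar g$ be the quotient map, and fix a left-invariant order on $N$. Let $\omega:Q\to[0,1]$ have independent uniformly distributed values; almost surely $\omega$ is injective. Define a total order on $G$ by
\[
x<_\omega y\quad\Longleftrightarrow\quad\omega(\bar x)<\omega(\bar y),\ \text{ or }\ \bar x=\bar y\text{ and }x^{-1}y>1\text{ in }N,
\]
and abbreviate $\In_{<_\omega}$ to $\In_\omega$. The action $(g\omega)(q):=\omega(\bar g^{-1}q)$ preserves the distribution of $\omega$, and $gx<_{g\omega}gy$ if and only if $x<_\omega y$.

Let $d:=\dim W$, and consider the random set
\[
E_\omega:=\{g\in G:1\in\In_\omega(g^{-1}W)\}=\{g\in G:g\in\In_{g\omega}(W)\}.
\]
The two descriptions agree by (I3), and the second shows that $E_\omega\subseteq\supp W$. Since $g\omega$ depends only on $\bar g$, we have $E_\omega\cap gN\subseteq\In_{g\omega}(W)$. So $E_\omega$ meets each coset of $N$ in at most $d$ points.

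For each fixed $g$, the labeling $g\omega$ is distributed like $\omega$. Therefore
\[
\mathbb E|E_\omega|=\sum_{g\in G}\mathbb P\bigl(g\in\In_\omega(W)\bigr)=d
\]
by (I1). By (I3), $sg\in E_\omega$ if and only if $g\in\In_{g\omega}(s^{-1}W)$. The same computation and \eqref{eq:lipschitz} then give
\[
\mathbb E\,\partial E_\omega=\sum_{s\in S}\mathbb E\,\bigl|\In_\omega(W)\setminus\In_\omega(s^{-1}W)\bigr|\le\partial W.
\]
Thus the random variable $(\partial W/d)|E_\omega|-\partial E_\omega$ has nonnegative expectation. It vanishes when $E_\omega$ is empty, and $E_\omega$ is nonempty with positive probability. So it is nonnegative for some $\omega$ with $E_\omega\ne\emptyset$, which proves (1).

For (2) we may assume that the right side is finite. By (1) there is a nonempty $E$ with $\partial E\le|E|/(2t)$ that meets each coset in at most $\Fol_{k[G]}(2t)$ points. Choose $P\subseteq Q$ with $|P|=\Fol_Q(2t)$ and $\partial P\le|P|/(2t)$. For $q\in Q$ put $E_q:=\{g\in E:\bar g\in Pq\}$. Double counting gives
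\[
\sum_q|E_q|=|E||P|,\qquad\sum_q\partial E_q\le|P|\,\partial E+|E|\,\partial P\le|E||P|/t.
\]
Hence some nonempty $E_q$ has $\partial E_q\le|E_q|/t$, and $|E_q|\le|P|\cdot\Fol_{k[G]}(2t)$.
\end{proof}

Combining Theorem \ref{thm:B}(2) with Theorem \ref{thm:A}(2) yields the following.

\begin{corollary}
Let $G$ be infinite, finitely generated and amenable, and suppose that $k[G]$ has no zero divisors. If $G$ has a left-orderable normal subgroup $N$ with $\Fol_{G/N}\preccurlyeq\gamma_G$, then
\[
\Fol_{k[G]}\le\Fol_G\preccurlyeq(\Fol_{k[G]})^2.
\]
\end{corollary}

\section{Wreath products and Magnus extensions}

To use Theorem \ref{thm:B}(1) at full strength, we must show that a F\o lner set is large inside a \emph{single} coset of $N$. For a wreath product this means finding many lamp configurations with the same position of the lamplighter.

\subsection{An entropy inequality}

Let $A$ and $\Lambda$ be sets, and let $b\in\Lambda$. The \emph{$b$-lines} of a subset of $A^\Lambda$ are its equivalence classes under agreement at all coordinates other than $b$. The next lemma is a variant of the edge-isoperimetric inequality for product sets (Han's inequality), in which the usual factor $\log|X|$ is replaced by $\log(ed)$. Logarithms are natural.

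\begin{lemma}\label{lem:entropy}
Let $X\subseteq A^\Lambda$ be finite and let $d\ge1$. For each $b\in\Lambda$ let $X_b\subseteq X$ have at most $d$ elements. Then
\[
\sum_{b\in\Lambda}\ \sum_{L\text{ a $b$-line of }X_b}|L|\log|L|\le|X|\log(ed).
\]
\end{lemma}

\begin{proof}
Define a convex function on $[0,\infty)$ by
\[
\Gamma(x):=\begin{cases}x\log x&x\le d,\\ x\log(ed)-d&x\ge d,\end{cases}
\]
with $\Gamma(0)=0$. Since $\Gamma(x)\le x\log(ed)$, it suffices to bound the sum by $\Gamma(|X|)$. We use induction on $|X|$; both sides vanish when $|X|\le1$.

If $|X|>1$, choose a coordinate $b_0$ that is not constant on $X$. Partition $X$ into parts $X^1,\dots,X^p$ according to its value, and put $x_i:=|X^i|$. For $b\ne b_0$, each $b$-line of $X_b$ lies in one part. By induction, these lines contribute at most $\sum_i\Gamma(x_i)$.

Put $y_i:=|X_{b_0}\cap X^i|$ and $y:=\sum_iy_i\le d$. We claim that the $b_0$-lines of $X_{b_0}$ satisfy
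\[
\sum_L|L|\log|L|\le y\log y-\sum_iy_i\log y_i=\Gamma(y)-\sum_i\Gamma(y_i).
\]
This is trivial if $y=0$. Otherwise choose $f\in X_{b_0}$ uniformly at random. The middle expression is $y$ times the entropy of $f(b_0)$. The left side is $y$ times its entropy conditioned on the line containing $f$, because $f(b_0)$ determines $f$ within its line. Conditioning does not increase entropy, so the claim follows.

By convexity, $\Gamma(\sum_iy_i)-\sum_i\Gamma(y_i)$ is nondecreasing in each $y_i$. As $y_i\le x_i$, the $b_0$-lines contribute at most $\Gamma(|X|)-\sum_i\Gamma(x_i)$. Adding the two contributions completes the induction.
\end{proof}

\subsection{Lamplighter graphs}

Let $A$ and $B$ be infinite amenable groups with finite symmetric generating families $S_A$ and $S_B$. Fix a subset $\Lambda\subseteq B$ and an integer $\rho$ such that every element of $B$ can be moved into $\Lambda$ by at most $\rho$ right multiplications by generators. Let
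\[
\cL:=A^{(\Lambda)}\times B,
\]
where $A^{(\Lambda)}$ is the set of finitely supported functions $\Lambda\to A$. From a point $(f,b)$ there are two kinds of moves.
\begin{itemize}
\item A \emph{walk} replaces $b$ by $bs$, for some $s\in S_B$.
\item A \emph{switch}, available only if $b\in\Lambda$, replaces $f(b)$ by $f(b)s$, for some $s\in S_A$.
\end{itemize}
An \emph{exit} of a subset $\Psi\subseteq\cL$ is a move from a point of $\Psi$ to a point outside it. Put $v:=\gamma_B(\rho)$.

\begin{proposition}\label{prop:lamp}
Let $n\ge48v$ and $t:=n/(12v)$. Suppose that a nonempty finite set $\Psi\subseteq\cL$ has at most $|\Psi|/n$ exits, and has at most $d$ points over each element of $B$. Then
\[
\log(ed)\ge\frac{1}{16v}\,\Fol_B(t)\log\Fol_A(t).
\]
\end{proposition}

\begin{proof}
Put $m:=\Fol_B(t)$ and $\ell:=\Fol_A(t)$, and note that $\ell\ge t\ge4$.

We first bound from below the set $\Psi_\Lambda:=\{(f,b)\in\Psi:b\in\Lambda\}$. From each point of $\Psi$ choose a path of at most $\rho$ walks that ends over $\Lambda$. A given exit lies on at most $v$ of these paths, so at most $v|\Psi|/n\le|\Psi|/2$ of them leave $\Psi$. A given point is the end of at most $v$ paths. Hence
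\[
|\Psi_\Lambda|\ge\frac{|\Psi|}{2v}.
\]

For a configuration $f$ put $C_f:=\{b:(f,b)\in\Psi\}$, and let $X:=\{f:|C_f|\ge m\}$. Then $|X|\le|\Psi|/m$. Call a point $(f,b)\in\Psi$ \emph{bad} if $f\notin X$. If $0<|C_f|<m$, then by the definition of $m$ more than $|C_f|/t$ walks leave $\{f\}\times C_f$, and each of them is an exit of $\Psi$. So there are at most $t|\Psi|/n=|\Psi|/(12v)$ bad points.

For each $b\in\Lambda$, divide the points of $\Psi$ over $b$ into $b$-lines. This partitions $\Psi_\Lambda$, and $f\mapsto f(b)$ identifies each line with a subset of $A$. A line $L$ with $|L|<\ell$ is left by more than $|L|/t$ switches, and these are exits of $\Psi$. So such lines contain at most $|\Psi|/(12v)$ points in total. The lines in which more than half of the points are bad contain at most $|\Psi|/(6v)$ points in total. The remaining lines therefore contain at least
\[
\left(\frac1{2v}-\frac1{12v}-\frac1{6v}\right)|\Psi|=\frac{|\Psi|}{4v}
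\]
points. After the bad points are deleted from them, at least $|\Psi|/(8v)$ points survive, and each of these lines keeps at least $\ell/2\ge\sqrt\ell$ points.

The surviving pieces are $b$-lines of the sets $X_b:=\{f\in X:(f,b)\in\Psi\}$, and $|X_b|\le d$. Lemma \ref{lem:entropy} now gives
\[
\frac{|\Psi|}{8v}\cdot\frac{\log\ell}{2}\le|X|\log(ed)\le\frac{|\Psi|}{m}\log(ed).\qedhere
\]
\end{proof}

The following notion lets us treat both families of Theorem \ref{thm:C} at once.

\begin{definition}
Let $G$ be a finitely generated group with a surjection $G\to B$, written $g\mapsto\bar g$. A \emph{lamplighter chart} is a map $\pi:G\to\cL$, with second coordinate $\bar g$, for which there is a finite set $T\subseteq G$ with the following property: for every move $z\to z'$ there is $w\in T$ such that $\pi(gw)=z'$ for all $g\in\pi^{-1}(z)$.
\end{definition}

\begin{theorem}\label{thm:chart}
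If $G\to B$ has left-orderable kernel and admits a lamplighter chart, then over every field
\[
\Fol_{k[G]}(t)\succcurlyeq\Fol_A(t)^{\Fol_B(t)}.
\]
\end{theorem}

\begin{proof}
Let $\dim W=d\geq1$ and $\partial W\le d/n$, with $n$ large. Let $E$ be the set of inverses of the set given by Theorem \ref{thm:B}(1). Then $E$ has at most $d$ points over each element of $B$, and
\[
\#\{g\in E:gw\notin E\}\le|w|\,|E|/n\qquad\text{for all }w\in G.
\]

Put $\mu(z):=|E\cap\pi^{-1}(z)|$. If $w\in T$ realizes a move $z\to z'$, then right multiplication by $w$ maps $\pi^{-1}(z)$ injectively into $\pi^{-1}(z')$. So
\[
\bigl(\mu(z)-\mu(z')\bigr)_+\le\#\{g\in E\cap\pi^{-1}(z):gw\notin E\}.
\]
Summing over all moves gives
\[
\sum_{z\to z'}\bigl(\mu(z)-\mu(z')\bigr)_+\le\frac{C|E|}{n},\qquad C:=(|S_A|+|S_B|)\sum_{w\in T}|w|.
\]
The left side is the total number of exits of the level sets $\Psi_j:=\{z:\mu(z)\ge j\}$ for $j\ge1$, and $\sum_j|\Psi_j|=|E|$. Hence some nonempty $\Psi_j$ has at most $C|\Psi_j|/n$ exits. Since $\Psi_j\subseteq\pi(E)$, it has at most $d$ points over each element of $B$. Proposition \ref{prop:lamp} yields
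\[
ed\ge\Fol_A(t)^{\Fol_B(t)/(16v)},\qquad t:=\frac{n}{12vC}.
\]
Fix an integer $i$ with $2^i\ge16v$. For large $n$, Lemma \ref{lem:doubling} gives $\Fol_B(t)/(16v)\ge\Fol_B(t/8^i)$, and the theorem follows.
\end{proof}

\subsection{Wreath products}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
The group $A$ is infinite, since it is nontrivial and left-orderable. The kernel $A^{(B)}$ of $A\wr B\to B$ is left-orderable: choose any total order on the set $B$ and compare functions lexicographically. With $\Lambda=B$, the identity map $A\wr B\to\cL$ is a lamplighter chart, because the moves are right multiplications by the standard generators. So Theorem \ref{thm:chart} gives the lower bound for $\Fol_{k[G]}$.

For the upper bound, let $t\ge1$. Choose $E_A\subseteq A$ and $E_B\subseteq B$ of sizes $\ell:=\Fol_A(2t)\ge2$ and $m:=\Fol_B(2t)$, each with right boundary at most $1/(2t)$ times its size. Consider the pairs $(f,b)$ such that $b\in E_B$, and such that $f$ takes values in $E_A$ on $E_B$ and is trivial elsewhere. They form a set of size $m\ell^m$ whose right boundary is at most $m\ell^m/t$. By Lemma \ref{lem:doubling},
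\[
\Fol_G(t)\le m\ell^m\le\ell^{2m}\le\Fol_A(16t)^{\Fol_B(16t)}.
\]
Together with \eqref{eq:trivial}, this proves both equivalences.
\end{proof}

\subsection{Magnus extensions}

Now let $G=F/[R,R]$ and $B=F/R$, where $F$ is free on $x_1,\dots,x_p$. We build lamps by counting how often a path crosses certain marked edges. This is close in spirit to the exclusive pairs of Saloff-Coste and Zheng \cite{SZ}, but our set of marked edges need not be invariant under any subgroup.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Consider the Cayley multigraph of $B$, with one edge from $b$ to $b\bar x_i$ for each pair $(b,i)$. A word in $F$ traces a path starting at the identity. For an oriented edge $a$, let $c_a$ count the traversals of $a$ by this path, with sign. A word in $[R,R]$ traces, from any vertex, a closed path on which all these counts are zero. So $c_a$ is a well-defined function on $G$.

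Let $u$ be a shortest nontrivial reduced word in $R$, and let $\rho$ be its length. No proper nonempty subword of $u$ lies in $R$. So from each $b\in B$ the word $u$ traces a cycle $O_b$ with no repeated vertex or edge. Choose a maximal set $\Lambda\subseteq B$ such that the cycles $O_b$ with $b\in\Lambda$ are pairwise vertex-disjoint. By maximality, every element of $B$ is within distance $\rho$ of $\Lambda$. For $b\in\Lambda$ let $a_b$ be the first edge of $O_b$, oriented along $u$, and call these edges \emph{marked}.

Take $A=\Z$ with generators $\pm1$, and define
\[
\pi:G\to\Z^{(\Lambda)}\times B,\qquad\pi(g):=\bigl((c_{a_b}(g))_{b\in\Lambda},\ \bar g\bigr).
\]
We check that $\pi$ is a lamplighter chart, with $T$ the ball of radius $\rho$ in $G$. For $b\in\Lambda$, the cycle $O_b$ traverses $a_b$ once and contains no other marked edge. So the switches at $b$ are realized by $u^{\pm1}$. A walk along an unmarked edge is realized by the corresponding generator. A walk along a marked edge $a_b$ is realized by the word that goes around the rest of $O_b$ instead; this word has length $\rho-1$ and crosses no marked edge. In each case the word depends only on the move, as required.

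The kernel $R/[R,R]$ is free abelian, hence left-orderable, and $\Fol_\Z(t)\ge t$. So Theorem \ref{thm:chart} gives $\Fol_{k[G]}(t)\succcurlyeq t^{\Fol_B(t)}$.

On the other hand, $G$ embeds in $\Z^p\wr B$ by Magnus's theorem \cite{Magnus}, and $\Fol_{\Z^p}(t)\le t^{p+1}$ for large $t$. Theorem \ref{thm:C}(1) and Lemma \ref{lem:doubling} give
\[
\Fol_G(t)\preccurlyeq t^{(p+1)\Fol_B(t)}\preccurlyeq t^{\Fol_B(t)}.
\]
Together with \eqref{eq:trivial}, this completes the proof.
\end{proof}

\subsection{Examples}

Let $B=H\wr\Z$, where $H$ is a nontrivial finite group. Then $\Fol_B(t)\asymp\exp t$. However, $\Fol_{k[B]}(t)\preccurlyeq t$, as one sees by summing over all lamp configurations in an interval (cf.\ \cite[\S5]{Bartholdi}).

\begin{example}
For $G=\Z\wr B$, Theorem \ref{thm:C}(1) gives $\Fol_{k[G]}(t)\asymp\exp\exp t$. The literal linear analogue of Erschler's formula would put $\Fol_{k[B]}$ in the exponent and predict at most $t^t$. That analogue is therefore false.
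\end{example}

\begin{example}
Take $H$ to be the alternating group on five letters, write $B=F/R$, and let $G=F/[R,R]$. Theorem \ref{thm:C}(2) gives
\[
\Fol_{k[G]}(t)\asymp\Fol_G(t)\asymp\exp\exp t
\]
over every field.

Like every Magnus extension, $G$ is torsion-free. Indeed, $R/[R,R]$ is torsion-free. If $x\in F\setminus R$, then $F_1:=\langle x,R\rangle$ is free and $[R,R]\subseteq[F_1,F_1]\subseteq R$. So $x$ has nonzero image in the free abelian group $F_1/[F_1,F_1]$, and hence has infinite order modulo $[R,R]$.

No finite-index subgroup $G_0$ of $G$ is left-orderable, so Gromov's theorem does not apply even virtually. To see this, note that the image of $G_0$ in $B$ contains a finite-index normal subgroup of $H^{(\Z)}$, and hence one of the factors $H$. Among the finitely generated subgroups of $G_0$ with image equal to this factor, all of which are virtually abelian, choose one of least Hirsch length and call it $P$. A nontrivial finitely generated amenable left-orderable group maps onto $\Z$ \cite{Morris}. But the kernel of a surjection $P\to\Z$ would have smaller Hirsch length, and it would still map onto the perfect group $H$. So $P$ is not left-orderable.
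\end{example}

\begin{remark}
Two things separate our results from a comparison for all torsion-free amenable groups. First, Theorem \ref{thm:A} assumes that there are no zero divisors. In positive characteristic this fails for some torsion-free groups \cite{OpenAI,Ivanov}, and we do not know whether it can fail for amenable ones. By Theorem \ref{thm:intersection}, proving \eqref{eq:intersection} for all torsion-free amenable groups is equivalent to showing that it cannot. Second, in the absence of a large orderable normal subgroup, the only lower bound on $\Fol_{k[G]}$ proved here is the one given by the growth of $G$.
\end{remark}

\end{document}
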